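\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The continuity equation with Osgood vector fields]{A short proof of well-posedness for the continuity equation with Osgood vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Clop, Jylh\"a, Mateu and Orobitg that the continuity equation is well posed in the class of signed measures when the velocity field satisfies a local Osgood condition and a growth condition. Uniqueness follows from one explicit family of test functions, each a smoothed maximum of finitely many cut-off functions moving along trajectories. Neither optimal transport nor the decomposition of currents is used. We also recover the application to the Hardy space $H^1$.
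\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Cauchy problem for the continuity equation,
\begin{equation}\label{CP}
\begin{cases}
\partial_t\rho+\diver(b\,\rho)=0 & \text{in }(0,T)\times\RN,\\
\rho(0,\cdot)=\rho_0 & \text{in }\RN,
\end{cases}
\end{equation}
describes a quantity carried by a velocity field $b$. If $b$ generates a flow,
\begin{equation}\label{ODE}
\dot\phi_t(x)=b(t,\phi_t(x)),\qquad \phi_0(x)=x,
\end{equation}
one expects the push-forward $(\phi_t)_\sharp\rho_0$ to be the only solution. Among nonnegative measures, this follows from uniqueness for \eqref{ODE} by the superposition principle \cite{AC}. Among signed measures it does not, as Bonicatto and Gusev showed \cite{BG}.

\medskip\noindent
Signed solutions cannot be avoided in the Hardy space $H^1(\RN)$, whose elements have integral zero. Write $S_Ab=\frac12(Db+D^Tb)-\frac1n(\diver b)I_n$. Clop, Jylh\"a, Mateu and Orobitg obtained the following result, in which $\diver b$ may be unbounded.

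\begin{theorem}[{\cite[Theorem 1]{CJMO}}]\label{thmH1}
Let $n\ge2$ and $b\in L^1(0,T;W^{1,1}_{loc}(\RN))$. Suppose that
\[
S_Ab\quad\text{and}\quad\frac{b(t,x)}{1+|x|\log(e+|x|)}\quad\text{belong to }L^1(0,T;L^\infty(\RN)).
\]
Then, for each $\rho_0\in H^1(\RN)$, problem \eqref{CP} has exactly one weak solution in $L^\infty(0,T;H^1(\RN))$.
\end{theorem}

\noindent
They derived the uniqueness from their main theorem, which concerns the space $\M(\RN)$ of finite signed Borel measures. A simpler proof of that theorem is the purpose of this paper. We write $B_R=B(0,R)$.

\begin{theorem}[{\cite[Theorem 3 and the comment after it]{CJMO}}]\label{main}
Let $G:[0,\infty)\to(0,\infty)$ and $\omega:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with
\[
\int_1^\infty\frac{ds}{G(s)}=\infty,\qquad \int_0^1\frac{ds}{\omega(s)}=\infty.
\]
Let $b:[0,T]\times\RN\to\RN$ be a measurable vector field such that, for every $R>0$ and almost every $t$,
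\begin{align}
|b(t,x)|&\le C(t)\,G(|x|) &&\text{for all }x\in\RN,\tag{B1}\label{B1}\\
|b(t,x)-b(t,y)|&\le C_R(t)\,\omega(|x-y|) &&\text{for all }x,y\in B_R.\tag{B2}\label{B2}
\end{align}
Let $\rho_0\in\M(\RN)$.
\begin{itemize}
\item[(a)] If $C$ and all the $C_R$ belong to $L^\infty(0,T)$, then \eqref{CP} has exactly one weak solution in $L^1(0,T;\M(\RN))$.
\item[(b)] If $C$ and all the $C_R$ belong to $L^1(0,T)$, then \eqref{CP} has exactly one weak solution in $L^\infty(0,T;\M(\RN))$.
\end{itemize}
In both cases the solution is $\rho_t=(\phi_t)_\sharp\rho_0$, where $\phi_t$ is the flow of $b$.
\end{theorem}

\noindent
Existence is routine, and the content of the theorem is uniqueness. Bahouri and Chemin \cite{BC} treated divergence-free log-Lipschitz fields by Littlewood--Paley theory. Ambrosio and Bernard \cite{AB} treated bounded Osgood fields by means of Smirnov's decomposition of normal currents. The proof in \cite{CJMO} develops a method of Seis \cite{Seis}: it mollifies and truncates the solution, and then differentiates in time an optimal transport cost between its positive and negative parts. More recently, De Philippis and Franchi \cite{DPF} used Littlewood--Paley theory to prove uniqueness of bounded solutions for divergence-free fields under an $L^p$ Osgood condition. For the sharpness of the Osgood condition, see \cite{CK}.

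\medskip\noindent
We show directly that $\rho_t(\phi_t(K))=\rho_0(K)$ for every compact set $K$. The Osgood condition gives cut-off functions, concentrated near any one trajectory, on which $\partial_t+b\cdot\nabla$ is uniformly small. Finitely many of them cover $\phi_t(K)$. Adding them would add up their errors, so we take a smoothed maximum instead. Its error is a \emph{convex combination} of theirs, and is therefore small however many trajectories are needed. It remains to insert this function in the weak formulation and apply dominated convergence. The solution and the field are never regularized, and no truncation at infinity is needed.

\medskip\noindent
The ingredients have precedents. The cut-off function is a form of Osgood's primitive of $1/\omega$ \cite{Os}. This primitive also defines the transport cost in \cite{CJMO}, and Drivas, Elgindi and La \cite{DEL} use it to follow singularities along a trajectory. Caravenna and Crippa \cite{CC} prove uniqueness for a class of Sobolev fields by extending test functions from a tube of trajectories while controlling only their derivative along the field. Our strategy is of that kind, with an explicit formula in place of their extension theorem. The smoothed maximum is the usual logarithm of a sum of exponentials. What we contribute is the combination of these ingredients in Proposition \ref{conservation}.

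\medskip\noindent
Section \ref{prelim} contains standard facts about the flow and about weak solutions, including existence. Uniqueness is proved in Section \ref{proofmain}, and Theorem \ref{thmH1} is deduced in Section \ref{proofH1}.

\section{Basic properties of trajectories and weak solutions}\label{prelim}

\noindent
In this section and the next, $b$ is as in Theorem \ref{main}. Since $\omega(0)=0$, it is continuous in $x$ for almost every $t$. We write $\|\mu\|$ for the total variation of $\mu\in\M(\RN)$. The space $L^q(0,T;\M(\RN))$ consists of the families $(\rho_t)$, identified when equal for almost every $t$, such that $t\mapsto\rho_t(E)$ is measurable for each Borel set $E$ and $t\mapsto\|\rho_t\|$ is in $L^q(0,T)$. We set
\[
Lu=\partial_tu+\langle b,\nabla u\rangle,\qquad A_R(t)=C_R(t)+G(R)\,C(t).
\]
In both cases (a) and (b), any $\rho$ in the stated class satisfies
\begin{equation}\label{integrable}
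\int_0^TA_R(t)\,(1+\|\rho_t\|)\,dt<\infty\qquad\text{for every }R>0.
\end{equation}
This allows us to treat the two cases together.

\begin{definition}
Such a $\rho$ is a \emph{weak solution} of \eqref{CP} if
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\RN}L\varphi\,d\rho_t\,dt+\int_{\RN}\varphi(0,\cdot)\,d\rho_0=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\RN)$.
\end{definition}

\noindent
The Osgood condition enters through the following lemma.

\begin{lemma}\label{cutoff}
For each $\eps>0$ there are $\delta>0$ and $\chi\in C_c^\infty(B_\eps)$ such that $0\le\chi\le1$, $\chi=1$ on $B_\delta$, and, for every $R>0$ and almost every $t$,
\begin{equation}\label{key}
\big|\langle\nabla\chi(x-y),\,b(t,x)-b(t,y)\rangle\big|\le\eps A_R(t)\qquad\text{for all }x,y\in B_R.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int_0^\eps ds/\omega(s)=\infty$, the positive continuous function $\eps/(\omega+\eta)$ has integral greater than $1$ on $(0,\eps)$ if $\eta>0$ is small. Hence there is $f\in C_c^\infty(0,\eps)$ with $0\le f\le\eps/(\omega+\eta)$ and $\int f=1$. Put $\chi(z)=\int_{|z|}^\infty f(s)\,ds$. Then $\omega(|z|)\,|\nabla\chi(z)|\le\eps$, and \eqref{key} follows from \eqref{B2}.
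\end{proof}

\noindent
A \emph{trajectory} is an absolutely continuous curve $\gamma$ with $\dot\gamma(t)=b(t,\gamma(t))$ for almost every $t$. The next lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{flow}
Problem \eqref{ODE} has a unique solution on $[0,T]$ for every $x$. The map $(t,x)\mapsto\phi_t(x)$ is continuous, and each $\phi_t$ is a homeomorphism of $\RN$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem \cite[Chapter 2]{CL}, a trajectory passes through each point of $[0,T]\times\RN$, and it can be continued as long as it stays bounded. By \eqref{B1}, the derivative of $\int_0^{|\gamma(t)|}ds/G(s)$ is at most $C(t)$ in absolute value. So all trajectories meeting a given bounded set stay in one ball $B_R$ and extend to $[0,T]$.

Let $\gamma,\tilde\gamma$ be two of them, and apply Lemma \ref{cutoff} with any $\eps$ such that $\eps\|A_R\|_{L^1}<1$. By \eqref{key}, the function $\chi(\gamma(t)-\tilde\gamma(t))$ varies by less than $1$ on $[0,T]$. Thus, if $|\gamma-\tilde\gamma|<\delta$ at some time, then $|\gamma-\tilde\gamma|<\eps$ at all times. This gives uniqueness and continuous dependence in both time directions, and the lemma follows.
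\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
The measures $\rho_t=(\phi_t)_\sharp\rho_0$ satisfy $\|\rho_t\|\le\|\rho_0\|$. If $\varphi\in C_c^\infty([0,T)\times\RN)$, the chain rule gives
\[
\int_0^T(L\varphi)(t,\phi_t(x))\,dt+\varphi(0,x)=0\qquad\text{for every }x.
\]
Since $|L\varphi|$ is bounded by an integrable function of $t$, we may integrate against $\rho_0$ and use Fubini's theorem. The result is \eqref{weak}.
\end{proof}

\noindent
Trajectories need not be smooth in time, so we enlarge the class of test functions slightly.

\begin{lemma}\label{test}
Let $\gamma=(\gamma_1,\dots,\gamma_N)$ be an $N$-tuple of trajectories. Let $F(x,z_1,\dots,z_N)$ be a smooth function that vanishes when $|x|\ge1+\max_i|z_i|$, and let $\psi\in C_c^\infty([0,T))$. Then every weak solution satisfies \eqref{weak} with $\varphi(t,x)=\psi(t)F(x,\gamma(t))$.
\end{lemma}

\begin{proof}
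Put $w(t)=1+\|\rho_t\|$. By \eqref{integrable} we have $\dot\gamma\in L^1(w\,dt)$, so there are smooth $g_k\to\dot\gamma$ in $L^1(w\,dt)$. The smooth curves $\gamma^k(t)=\gamma(0)+\int_0^tg_k$ converge uniformly to $\gamma$. The test functions $\varphi_k=\psi(t)F(x,\gamma^k(t))$ vanish outside a common ball, $\varphi_k\to\varphi$ and $\nabla\varphi_k\to\nabla\varphi$ uniformly, and $\sup_x|\partial_t\varphi_k-\partial_t\varphi|\to0$ in $L^1(w\,dt)$. In view of \eqref{integrable}, we can pass to the limit in \eqref{weak}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\noindent
Let $\rho$ be a weak solution of \eqref{CP} in the class stated in (a) or (b).

\begin{proposition}\label{conservation}
If $K\subset\RN$ is compact, then $\rho_t(\phi_t(K))=\rho_0(K)$ for almost every $t$.
\end{proposition}

\begin{proof}
Write $K_t=\phi_t(K)$, and fix $R$ such that $K_t\subset B_{R-1}$ for all $t$. Given $0<\eps<1$, take $\delta$ and $\chi$ from Lemma \ref{cutoff}. The flow is uniformly continuous on $[0,T]\times K$. So there are $y_1,\dots,y_N\in K$ such that, for every $t$, the balls of radius $\delta$ centered at the points $\gamma_i(t)=\phi_t(y_i)$ cover $K_t$. With $p=N/\eps$, define
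\[
u_i(t,x)=\chi(x-\gamma_i(t)),\qquad
U_\eps=\frac1p\log\bigg(\frac1N\sum_{i=1}^Ne^{p\,u_i}\bigg).
\]

Clearly $0\le U_\eps\le1$. If $\dist(x,K_t)\ge\eps$, then every $u_i(t,x)$ vanishes, and so $U_\eps(t,x)=0$. If $x\in K_t$, then some $u_i(t,x)$ equals $1$, and so $U_\eps(t,x)\ge1-\frac1p\log N\ge1-\eps$. Since $K_t$ is closed, it follows that
\begin{equation}\label{limit}
\lim_{\eps\to0}U_\eps(t,x)=\mathbf 1_{K_t}(x)\qquad\text{for every }(t,x).
\end{equation}

Next, for almost every $t$ and all $x$,
\[
Lu_i(t,x)=\big\langle\nabla\chi(x-\gamma_i(t)),\,b(t,x)-b(t,\gamma_i(t))\big\rangle.
\]
This vanishes if $x\notin B_R$, so \eqref{key} gives $|Lu_i|\le\eps A_R(t)$ for all $x$. By the chain rule, $LU_\eps$ is a convex combination of the $Lu_i$. Hence
\begin{equation}\label{convex}
|LU_\eps|=\bigg|\frac{\sum_ie^{p\,u_i}\,Lu_i}{\sum_ie^{p\,u_i}}\bigg|\le\eps A_R(t),
\end{equation}
whatever the values of $N$ and $p$.

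Let $\psi\in C_c^\infty([0,T))$. Lemma \ref{test} allows us to take $\varphi=\psi\,U_\eps$ in \eqref{weak}, and \eqref{convex} yields
\[
\bigg|\int_0^T\psi'(t)\int U_\eps\,d\rho_t\,dt+\psi(0)\int U_\eps(0,\cdot)\,d\rho_0\bigg|
\le\eps\,\|\psi\|_\infty\int_0^TA_R(t)\,\|\rho_t\|\,dt.
\]
The last integral is finite by \eqref{integrable} and does not depend on $\eps$. Let $\eps\to0$. Using \eqref{limit}, dominated convergence and $\psi(0)=-\int_0^T\psi'$, we obtain
\[
\int_0^T\psi'(t)\,\big(\rho_t(K_t)-\rho_0(K)\big)\,dt=0.
\]
Every function in $C_c^\infty(0,T)$ is the derivative of such a $\psi$, which proves the claim.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Apply Proposition \ref{conservation} to the countably many compact boxes with rational vertices. For almost every $t$, the finite signed measures $E\mapsto\rho_t(\phi_t(E))$ and $\rho_0$ agree on all of them. These boxes, together with the empty set, are closed under intersection, generate the Borel $\sigma$-algebra, and include a sequence increasing to $\RN$. By the $\pi$--$\lambda$ theorem the two measures are equal. That is, $\rho_t=(\phi_t)_\sharp\rho_0$.
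\end{proof}

\noindent
Since $\chi$ is radial, \eqref{key} involves only the component of $b(t,x)-b(t,y)$ along $x-y$. For fields continuous in $x$, the same proof therefore works when \eqref{B2} is weakened to the local form of the condition in \cite{AB},
\[
|\langle b(t,x)-b(t,y),x-y\rangle|\le C_R(t)\,|x-y|\,\omega(|x-y|),\qquad x,y\in B_R.
\]

\section{Proof of Theorem \ref{thmH1}}\label{proofH1}

\noindent
The deduction of Theorem \ref{thmH1} from Theorem \ref{main} follows \cite{CJMO}. Its existence part uses three known results, for $n\ge2$.
\begin{itemize}
\item[(i)] If $b$ is as in Theorem \ref{thmH1}, its flow consists of $Q$-quasiconformal maps, with $Q$ independent of $t\in[0,T]$; see \cite[Theorem 5]{CJMO3} and \cite{Re76}.
\item[(ii)] If $\phi:\RN\to\RN$ is $Q$-quasiconformal and $g\in BMO$, then $\|g\circ\phi\|_{BMO}\le c(n,Q)\|g\|_{BMO}$; see \cite{Re74}.
\item[(iii)] Under the pairing $\int gh\,dx$, the space $H^1(\RN)$ is the dual of $C_c(\RN)$ equipped with the $BMO$ norm, with equivalent norms; see \cite{CW}.
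\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmH1}]
Condition \eqref{B1} holds with $G(s)=1+s\log(e+s)$ and $C\in L^1(0,T)$. To check \eqref{B2}, take $\zeta\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$, and put $v=\zeta\,b(t,\cdot)$. Then $\|S_Av\|_\infty\le c_R\big(\|S_Ab(t,\cdot)\|_\infty+C(t)\big)$. The operator
\[
\diver S_Av=\tfrac12\Delta v+\big(\tfrac12-\tfrac1n\big)\nabla\diver v
\]
is elliptic. Hence $v=k*S_Av$ almost everywhere, for a kernel $k$ that is homogeneous of degree $1-n$ and smooth away from the origin. Splitting the integral at $|z-x|=2|x-y|$ shows that
\[
\int_{B_{2R}}|k(x-z)-k(y-z)|\,dz\le c_R\,|x-y|\log\Big(e+\frac1{|x-y|}\Big),\qquad x,y\in B_R.
\]
So a representative of $b$ satisfies \eqref{B2} with $\omega(s)=s\log(e+1/s)$ and $C_R\in L^1(0,T)$. Since $H^1\subset L^1$, uniqueness follows from Theorem \ref{main}(b).

It remains to show that the solution $\rho_t=(\phi_t)_\sharp(\rho_0\,dx)$ lies in $L^\infty(0,T;H^1)$. For $g\in C_c(\RN)$, statements (i)--(iii) give
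\[
\bigg|\int g\,d\rho_t\bigg|=\bigg|\int(g\circ\phi_t)\,\rho_0\,dx\bigg|\le c(n,Q)\,\|g\|_{BMO}\,\|\rho_0\|_{H^1}.
\]
By (iii), the measure $\rho_t$ has a density in $H^1$, with norm bounded independently of $t$. This density is weak-$*$ continuous in $t$, and hence measurable, because $H^1$ is separable.
\end{proof}

\end{document}
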